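\documentclass{amsart}
\usepackage{a4wide}
\usepackage{tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\numberwithin{figure}{section}

\begin{document}

\title[A short proof of two conjectures of Zuber]
{A short proof of two conjectures of Zuber by means of osculating paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Caselli and Krattenthaler established two formulae, conjectured by Zuber,
for the number of fully packed loop configurations with certain matchings.
We give a single short proof of both. By applying Wieland's local move to a
growing corner of the grid, we show that the matching can be read from a
family of osculating paths. For Zuber's matchings these paths can be written
down explicitly, and they are counted by binomial coefficients and
Vandermonde products.
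\end{abstract}

\maketitle

\section{Introduction}

Let $Q_n$ be the grid with vertices $(x,y)$, $1\le x,y\le n$. Its edges are
all edges of $\mathbb Z^2$ incident to these vertices, including the $4n$
\emph{external links} which leave the square. A \emph{fully packed loop
configuration} (FPL configuration) is a set of edges, said to be
\emph{occupied}, which contains two edges at each vertex and every second
external link. The occupied edges form curves, called \emph{loops} whether
they are closed or not. The open loops define a non-crossing \emph{matching}
of the $2n$ occupied links.

Zuber \cite[Conjectures~4 and~5]{Zuber} predicted the number of FPL
configurations for two families of matchings, and his formulae were proved by
Caselli and Krattenthaler \cite{CK}. They follow the method of de Gier
\cite{deGier}, which had been applied to three sets of nested arches in
\cite{DZZ1}: one finds the edges forced by the matching and translates the
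rest into rhombus tilings. To obtain a bijection, they need the existence of
one configuration in each of several cases, and the connectedness of the set
of tilings under local moves. The regions depend on the parity of a
parameter, and for Conjecture~5 the count splits into twelve subcases.
Tilings with a conic singularity later gave determinantal formulae for larger
classes of matchings \cite{DZ,DZZ2}. The numbers can also be approached
through the integral formulae for the ground state of the $\mathrm O(1)$ loop
model (see \cite{ZJ}), at the price of invoking the Razumov--Stroganov
correspondence, proved by Cantini and Sportiello \cite{CS}.

The aim of this note is to prove both formulae more simply, see
Theorems~\ref{Z1} and~\ref{Z2}. We first replace FPL configurations by
osculating paths, in a way which works for every matching (Lemma~\ref{osc}).
For Zuber's matchings, the paths are then non-intersecting in one part of the
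square, and in the other part they are described by two integers and an
increasing sequence (Lemma~\ref{count}). No tilings or existence lemmas are
needed, and the two conjectures are the cases $d=1$ and $d=2$ of one formula.
The only result that we quote is Wieland's rotational invariance
\cite{Wieland}, which is used in \cite{CK} as well.

Several ideas are borrowed. The local move in Lemma~\ref{osc}, and the reason
why it preserves connections, are Wieland's \cite[Sections~5--7]{Wieland}.
Applying it in only a part of the grid is modelled on the conjugation of
gyration to rowmotion by Striker and Williams \cite{SW}. Osculating paths are
a standard encoding of alternating sign matrices (see \cite{Behrend}), but I
am not aware that the matching has been read from them before. Orienting the
loops in order to obtain a red and a blue family of non-intersecting paths is
analogous to the path tangles of Fischer and Nadeau \cite{FN}.

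Section~\ref{prel} contains the passage to osculating paths and a classical
count of non-intersecting paths. In Section~\ref{con4} we carry out the
enumeration and deduce Conjecture~4, and in Section~\ref{con5} we deduce
Conjecture~5.

\section{Preliminaries}\label{prel}

We put $H(k)=0!\,1!\cdots(k-1)!$ and $(x)_k=x(x+1)\cdots(x+k-1)$, empty
products being $1$, and we denote MacMahon's product by
\[
h(a,b,c)=\frac{H(a)\,H(b)\,H(c)\,H(a+b+c)}{H(a+b)\,H(a+c)\,H(b+c)}.
\]
A non-crossing matching of $\{1,\dots,2n\}$ is written as a word, with the
letter $0$ at the smaller and the letter $1$ at the larger element of each
pair.

\begin{thm}[\textsc{Wieland} \cite{Wieland}]\label{wie}
Choose one of the two sets consisting of every second external link, and
number its elements $1,\dots,2n$ around the square, starting anywhere and in
either direction. The number $FPL(M)$ of FPL configurations which occupy
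these links and have a given matching $M$ does not depend on these choices.
\end{thm}

Let $\ell_1,\dots,\ell_n$ be the external links on the bottom side, from left
to right, and let $\ell_{n+1},\dots,\ell_{2n}$ be those on the right side,
from bottom to top. Let $\ell_j'$ be the mirror image of $\ell_j$ in the line
$x=y$. The \emph{level} of a point $(x,y)$ is $x+y$.

Given a set of occupied edges, call a vertex \emph{balanced} if as many of
its left and lower edges are occupied as of its right and upper edges. It
then has degree $0$, $2$ or $4$, and in the last case we call it
\emph{double}. Loops are traced in the obvious way through vertices of degree
$2$, and by the following rule through double vertices:
\begin{center}
\emph{the left edge is joined to the lower edge, and the right edge to the
upper edge.}
\end{center}
An \emph{osculating configuration} is a set of edges for which all vertices
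are balanced and the occupied external links are exactly
$\ell_1,\dots,\ell_{2n}$. Its loops define a non-crossing matching of
$\{1,\dots,2n\}$. (The usual osculating paths would be obtained by joining
the left edge to the upper one instead.)

\begin{lem}\label{osc}
For every matching $M$, the number of osculating configurations with matching
$M$ is $FPL(M)$.
\end{lem}

\begin{proof}
For $1\le k\le 2n$, call a set of edges a \emph{$k$-configuration} if
\begin{enumerate}
\item[(a)] the vertices of level at most $k$ have degree $2$, and all other
vertices are balanced;
\item[(b)] $\ell_j$ is occupied if and only if $j\ge k$ or
$j\equiv k\pmod 2$, and $\ell_j'$ is occupied if and only if $\ell_j$ is not.
\end{enumerate}
For $k=1$ these are the osculating configurations, and for $k=2n$ they are
the FPL configurations for one of the two choices of occupied links. We
construct a bijection from $k$-configurations to $(k+1)$-configurations, for
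$1\le k<2n$.

A \emph{cell} is a square $[a,a+1]\times[b,b+1]$ with $0\le a,b\le n$. Its
edges and vertices are those which belong to $Q_n$. Thus the edges of an
inner cell form a $4$-cycle, and those of a border cell form a chain of
length $2$ or $3$ which begins and ends with an external link. Call a cell
\emph{active} if its centre has one of the levels $k,k-2,k-4,\dots$. No two
active cells share an edge. In every active cell, interchange occupied and
unoccupied edges, except that an inner cell whose occupied edges are just two
opposite sides is left alone. This \emph{move} is an involution on sets of
edges. If $e$ of the two edges of an active cell at one of its vertices are
occupied before the move, then $2-e$ are occupied afterwards.

A vertex of level at most $k$ lies on two diagonally opposite active cells,
so it has degree $2$ after the move if and only if it had before. A vertex of
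level $k+1$ lies on one active cell, which contains its left and lower edges.
So it has degree $2$ after the move if and only if it was balanced before.
Vertices of higher level are not affected. The external links which change
are the $\ell_j$ and $\ell'_j$ with $j\le k$, and this turns condition~(b)
for $k$ into condition~(b) for $k+1$. Hence the move is the required
bijection.

We now follow the loops. Call a vertex of an active cell a \emph{gate} of
this cell if $e=1$. The gates are the same before and after the move, and
they have degree $2$. If $e=2$, then the two edges of the cell are joined to
each other, because the vertex has degree $2$ or is the upper right corner of
the cell. So loops enter and leave an active cell only at its gates, and
outside the active cells nothing changes. An inner cell has $0$, $2$ or $4$
gates. If it has four, it is left alone. If it has two, they are connected
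one way round the cell before the move, and the other way round afterwards.
In an active border cell, exactly one of the two external links is occupied,
by~(b). Such a cell therefore has exactly one gate, which is connected to one
of the links before the move and to the other one afterwards.

Consequently, the only effect on the matching is that some ends of loops
slide to a neighbouring unoccupied link. This sliding does not depend on the
configuration, and it preserves the cyclic order of the ends. It remains to
compose the bijections for $k=1,\dots,2n-1$ and to apply Theorem~\ref{wie}.
\end{proof}

From now on, a \emph{path} is a lattice path with steps up and to the right,
and paths are \emph{non-intersecting} if no two have a vertex in common. For
a set $Y=\{y_1<\dots<y_m\}$ of integers, let
\[
V(Y)=\frac1{H(m)}\prod_{a<b}(y_b-y_a)=\det_{1\le a,b\le m}\binom{y_a}{b-1}.
\]
The next lemma is the classical count of Gelfand--Tsetlin patterns. We recall
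its proof.

\begin{lem}\label{GT}
Let $Y$ be a set of $m$ positive integers. There are $V(Y)$ families of
non-intersecting paths which start with $\ell_1,\dots,\ell_m$ and end with
the horizontal edges leaving column $m$ in the rows $Y$.
\end{lem}

\begin{proof}
This is clear for $m=1$. For $m>1$, the possible sets
$Z=\{z_1<\dots<z_{m-1}\}$ of rows in which the paths leave column $m-1$ are
those with $y_a<z_a\le y_{a+1}$ for all $a$, and $Y$ and $Z$ determine the
paths in column $m$. In the determinant, replace each row but the first by
its difference with the preceding row. Since
$\binom{y_{a+1}}b-\binom{y_a}b=\sum_{y_a<z\le y_{a+1}}\binom{z-1}{b-1}$, and
since $V$ is invariant under translation, we get $V(Y)=\sum_Z V(Z)$. The
claim follows by induction.
\end{proof}

\section{Proof of Conjecture 4}\label{con4}

For $p\ge1$ and $d,q,r\ge0$, consider the matching
\[
M_d(p,q,r)=0^r\;\;0^q1^q\;\;0^{p-1}\;\;0^d1^d\;\;01\;\;1^{p-1}\;\;1^r,
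\]
and let $Z_d(p,q,r)=FPL(M_d(p,q,r))$. Drawn in a circle, this matching has
$p-1$ parallel chords. On one side of them there are two sets of $q$ and $r$
nested arches. On the other side there are $d$ nested arches, next to the $q$
arches, and a single arch, next to the $r$ arches. Conjecture~4 concerns
$d=1$ and Conjecture~5 concerns $d=2$. It costs nothing to leave $d$
arbitrary. We put
\[
N=p+d,\qquad m=q+r,\qquad n=m+N.
\]

\begin{lem}\label{count}
For $p,q\ge1$ and $d,r\ge0$, we have
\[
Z_d(p,q,r)=\sum_{i=0}^d\sum_{u=0}^r\binom{N-i-1}{d-i-u}\,V(Y_{i,u}),
\]
where $Y_{i,u}$ is obtained from $F=\{1,\dots,q-1\}\cup\{q+N,\dots,n\}$ by
adding $q+i$ and removing $q+N+u$.
\end{lem}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.6]
\draw[gray!35] (1,1) grid (8,8);
\draw[dotted,thick] (4.5,0)--(4.5,8.7);
\begin{scope}[very thick]
\draw[red] (4,.3)--(4,1)--(8.7,1);
\draw[red] (3,.3)--(3,2)--(4,2)--(4,3)--(7,3)--(7,4)--(8.7,4);
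\draw[blue,dashed] (8,.3)--(8,2)--(8.7,2);
\draw[blue,dashed] (7,.3)--(7,3)--(8.7,3);
\draw[blue,dashed] (6,.3)--(6,4)--(7,4)--(7,5)--(8.7,5);
\draw[blue,dashed] (5,.3)--(5,5)--(6,5)--(6,6)--(8.7,6);
\draw[blue,dashed] (2,.3)--(2,4)--(3,4)--(3,6)--(5,6)--(5,7)--(8.7,7);
\draw[blue,dashed] (1,.3)--(1,5)--(2,5)--(2,8)--(8.7,8);
\end{scope}
\foreach \x/\y in {5/1,6/1,7/1,8/1,5/3,6/3,7/3,7/4}
  \fill (\x,\y) circle (4pt);
\foreach \y/\k in {2/1,3/2,5/3,6/4,7/5,8/6}
  \node[right] at (8.7,\y) {$B_{\k}$};
\node[right] at (8.7,4) {$R$};
\end{tikzpicture}
\caption{An example with $p=q=r=d=2$ and $i=u=1$. Red paths are solid, blue
paths are dashed, and double vertices are marked. The strip lies to the right
of the dotted line.}\label{fig}
\end{figure}

\begin{proof}
By Lemma~\ref{osc}, we have to count the osculating configurations with
matching $M=M_d(p,q,r)$. In Steps 1--3 we describe such a configuration (see
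Figure~\ref{fig}), and in Step~4 we show that the description is also
sufficient.

\smallskip
\emph{Step 1. The first $m$ columns contain no double vertex.}
Otherwise take one of least level in these columns, and follow the loop
through its left and lower edges in both directions. Both branches keep
moving left or down, since they meet only balanced vertices of degree $2$. So
the loop connects two of $\ell_1,\dots,\ell_m$. This is impossible, because
$M$ begins with $0^m$.

\smallskip
\emph{Step 2. Colouring.}
Orient the $q$ loops of the factor $0^q1^q$ from their letter $0$ to their
letter $1$, the other open loops from $1$ to $0$, and any closed loops
arbitrarily. If we write $I$ where a loop comes into the square and $O$ where
it goes out, then $\ell_1,\dots,\ell_{2n}$ read
\begin{equation}\label{word}
\underbrace{O^r\,I^q\,O^N}_{\text{bottom side}}\;\;
\underbrace{O^{q-1}\,I^d\,O\,I^{p+r}}_{\text{right side}}.
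\end{equation}
Colour an occupied edge red if it points up or to the right, and blue
otherwise. At a vertex of degree $2$, both edges have the same colour. At a
double vertex, the left and lower edges have different colours, and so have
the right and upper edges. Hence each colour forms a family of
non-intersecting paths from the bottom side to the right side, and the two
families have no edge in common. By \eqref{word}, the red paths start in
columns $r+1,\dots,m$ and end in rows $1,\dots,q-1$ and $q+d$. The blue paths
start in the remaining columns and end in the remaining rows.

\smallskip
\emph{Step 3. The last $N$ columns.}
Call these columns the \emph{strip}. All red paths enter the strip from the
left, so the lowest $q-1$ of them traverse it horizontally in rows
$1,\dots,q-1$. The blue paths starting in the strip must then cross these
rows vertically. We disregard these rows, and \emph{renumber the rows of the
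strip so that row $q$ becomes row $1$, and its columns as $1,\dots,N$ from
right to left}.

The remaining red path $R$ now ends in row $d+1$. Let $B_1,\dots,B_{N+r}$ be
the blue paths, numbered by their starting points from right to left. Then
$B_j$ ends in row $j$ if $j\le d$, and in row $j+1$ if $j>d$.

For $j\le N$, the path $B_j$ starts in column $j$ and goes straight up at
least to row $j$, since by induction $B_{j-1}$ fills column $j-1$ up to row
$j-1$. In particular, $B_N$ fills column $N$ up to row $N$. So
$B_{N+1},\dots,B_{N+r}$ enter the strip in $r$ of the $r+1$ rows
$N+1,\dots,N+r+1$. Let $N+u+1$ be the row they omit, where $0\le u\le r$.
Comparing with the rows in which the paths end, we find:
\begin{enumerate}
\item[(i)] for $j\le d$, the path $B_j$ goes up to row $j$ and then stays in
this row;
\item[(ii)] for $d<j\le N+u$, the path $B_j$ goes up to row $j$ (or enters in
row $j$, if $j>N$), follows it to some column $c_j$, takes one step up, and
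then stays in row $j+1$;
\item[(iii)] for $j>N+u$, the path $B_j$ traverses the strip in row $j+1$.
\end{enumerate}
These paths are non-intersecting if and only if $c_{d+1}<\dots<c_{N+u}$.

Let $R$ enter the strip in row $i+1$, where $0\le i\le d$. In each column
$j>i+1$, the edge leading up from this row belongs to $B_j$. In column $i+1$,
the edges leading to the right in rows $i+1,\dots,d$ belong to
$B_{i+1},\dots,B_d$. Therefore
\begin{enumerate}
\item[(iv)] $R$ follows row $i+1$ to column $i+1$, goes up this column to row
$d+1$, and then stays in this row.
\end{enumerate}
Since $R$ and $B_{d+1}$ have no edge in common, $c_{d+1}\ge i+1$. Suppose
that $c_{d+1}>i+1$. Then $i<d$, because $c_{d+1}\le d+1$. The loop through
the external link in row $d+1$ runs left to column $i+1$, takes one step down
to a double vertex, and runs right to the link in row $d$. But $M$ matches
the links in rows $d+1$ and $d+2$. Hence
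\begin{equation}\label{cs}
i+1=c_{d+1}<c_{d+2}<\dots<c_{N+u}\le N.
\end{equation}
In the original numbering, the set of rows in which paths enter the strip is
$Y_{i,u}$. By Step~1, the first $m$ columns contain one of the $V(Y_{i,u})$
families of Lemma~\ref{GT}.

\smallskip
\emph{Step 4. The converse.}
Choose $0\le i\le d$, $0\le u\le r$, a sequence \eqref{cs}, and one of these
$V(Y_{i,u})$ families. Note that \eqref{cs} implies $c_j\le j$. So we may
fill the strip as in Step~3, and we extend the colours along the paths in the
first $m$ columns. We get two non-intersecting families with no edge in
common, whose union is an osculating configuration. Different choices give
different configurations. Directing the red edges up or right and the blue
edges down or left orients all loops consistently, with boundary word
\eqref{word}.

In the strip, $B_{N+1},\dots,B_{N+r}$ stay above row $N\ge d+1$. So these
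paths meet no red path, and they are loops which give the $r$ outer pairs of
$M$. The last double vertex on $R$ and on $B_{d+1}$ is the one in column
$i+1$ and row $d+1$. So the links in rows $d+1$ and $d+2$ are matched, as
they are in $M$. When these $r+1$ pairs are deleted, \eqref{word} becomes
$I^q\,O^{N+q-1}\,I^{N-1}$. On a circle this word consists of one run of $I$'s
and one run of $O$'s, so only one non-crossing matching pairs every $I$ with
an $O$. Thus our configuration has matching $M$.

Finally, the number of sequences \eqref{cs} is
$\binom{N-i-1}{N+u-d-1}=\binom{N-i-1}{d-i-u}$.
\end{proof}

It only remains to write out the Vandermonde products.

\begin{lem}\label{formula}
For $p,d\ge1$ and $q,r\ge0$, we have
\[
Z_d(p,q,r)=h(N,q,r)\sum_{\substack{i,u\ge0\\ i+u\le d}}
\binom{N-i-1}{d-i-u}\,w_{i,u},
\]
where
\[
w_{i,u}=\frac{(q)_i}{i!}\binom ru
\frac{(N-i)_{i+u+1}}{(N+u-i)\,(N+r-i+1)_i\,(N+q)_u}.
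\]
\end{lem}

\begin{proof}
First let $q\ge1$, in which case we also allow $d=0$. Since
$Y_{0,0}=\{1,\dots,q\}\cup\{q+N+1,\dots,n\}$, we have
\[
V(Y_{0,0})=\frac{H(q)H(r)}{H(q+r)}\prod_{a=1}^q\prod_{b=1}^r(N+a+b-1)
=h(N,q,r).
\]
With $\alpha=q+i$ and $\beta=q+N+u$, where $u\le r$, we have
\[
\frac{V(Y_{i,u})}{V(F)}
=\frac{\prod_{f\in F}|\alpha-f|}
{(\beta-\alpha)\prod_{f\in F\setminus\{\beta\}}|\beta-f|}
=\frac{(i+1)_{q-1}\,(N-i)_{r+1}}{(N+u-i)\,(N+u+1)_{q-1}\,u!\,(r-u)!}.
\]
Dividing by the value at $i=u=0$ gives $V(Y_{i,u})/V(Y_{0,0})=w_{i,u}$. As
$w_{i,u}=0$ for $u>r$, the claim follows from Lemma~\ref{count}.

Now let $q=0$. The words $M_d(p,0,r)$ and $M_0(1,d,p+r-1)$ are identical, so
the case just treated gives $Z_d(p,0,r)=h(1,d,p+r-1)=\binom{N+r-1}d$. The
asserted formula reduces to $\sum_u\binom{N-1}{d-u}\binom ru$, which is the
same number.
\end{proof}

We can now prove Conjecture~4, which is \cite[Theorem~3.2]{CK}.

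\begin{thm}\label{Z1}
For $p\ge1$ and $q,r\ge0$,
\begin{multline*}
Z_1(p,q,r)=\frac{H(p+q+r+1)\,H(p+1)\,H(q)\,H(r)}
{H(p+q+2)\,H(p+r+2)\,H(q+r)}\,(p+q)!\,(p+r)!\\
\times\Big((p+1)\big(q(p+q+1)+r(p+r+1)\big)+p(p+q+1)(p+r+1)\Big).
\end{multline*}
\end{thm}

\begin{proof}
For $d=1$, Lemma~\ref{formula} reads
\[
Z_1(p,q,r)=h(p+1,q,r)\left(p+\frac{(p+1)q}{p+r+1}+\frac{(p+1)r}{p+q+1}\right),
\]
and the factor in the first line of the theorem equals
$h(p+1,q,r)/\big((p+q+1)(p+r+1)\big)$.
\end{proof}

\section{Proof of Conjecture 5}\label{con5}

Following \cite{CK}, we put
\begin{align*}
a(p,q,r)&=\frac{H(p+q+r+2)\,H(p+2)\,H(q)\,H(r)}
{H(p+q+4)\,H(p+r+4)\,H(q+r)}\\
&\qquad\times(p+q+1)!\,(p+q+2)!\,(p+r+3)!\,(p+r)!\\
&=\frac{h(p+2,q,r)}{(p+q+2)(p+q+3)(p+r+1)(p+r+2)}.
\end{align*}
Conjecture~5, which is \cite[Theorem~4.2]{CK}, is the following statement.

\begin{thm}\label{Z2}
For $p\ge1$ and $q,r\ge0$,
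\begin{align*}
Z_2(p,q,r)=\frac{a(p,q,r)}2\,(p+2)\Big(
&(p+1)(p+q+3)(p+r+1)\big(p(p+r+2)+pq+3qr\big)\\
&+2pq(p+q+2)(p+q+3)(p+r+1)\\
&+2(p+1)r(p+q+3)(p+r+1)(p+r+2)\\
&+(p+3)r(r-1)(p+r+1)(p+r+2)\\
&+(p+1)q(q+1)(p+q+2)(p+q+3)\Big).
\end{align*}
\end{thm}

\begin{proof}
For $d=2$, the terms $(i,u)=(0,0),(1,1),(1,0),(0,1),(0,2),(2,0)$ in
Lemma~\ref{formula} give
\begin{align*}
\frac{Z_2(p,q,r)}{h(p+2,q,r)}
&=\frac{p(p+1)}2+\frac{(p+1)(p+3)qr}{(p+q+2)(p+r+2)}
+\frac{p(p+2)q}{p+r+2}+\frac{(p+1)(p+2)r}{p+q+2}\\
&\qquad+\frac{(p+2)(p+3)r(r-1)}{2(p+q+2)(p+q+3)}
+\frac{(p+1)(p+2)q(q+1)}{2(p+r+1)(p+r+2)}.
\end{align*}
The last four terms yield the last four lines of the theorem. The first two
together yield its first line, because
\[
p(p+q+2)(p+r+2)+2(p+3)qr=(p+2)\big(p(p+r+2)+pq+3qr\big).\qedhere
\]
\end{proof}

\begin{rem}
The arXiv version of \cite{CK} prints $4qr$ in place of $3qr$. This is a slip
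in the final simplification: the six terms obtained in the proof there are
the six terms above, and it is the expression with $3qr$ that expands to
Zuber's polynomial. For example, $Z_2(1,1,1)=17$, whereas $4qr$ would give
$71/4$.
\end{rem}

\end{document}
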